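\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{recallA}{Theorem \ref{thm:realize}}
\newtheorem*{recallB}{Theorem \ref{thm:present}}
\newtheorem*{recallC}{Theorem \ref{thm:balls}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\Rips}{\mathcal R}
\newcommand{\Ot}{\widetilde O}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\val}{val}

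\title[Degree-One Rips Persistence in Three Dimensions]{Degree-One Rips Persistence in Three Dimensions\\ is as Hard as General Persistence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The degree-zero Vietoris--Rips barcode of $n$ points in $\R^3$ can be computed in time about $n^{4/3}$. We consider whether the degree-one barcode can also be computed exactly in time $O(n^{2-\epsilon})$. For points with integer coordinates of polynomial size, we prove that it can if and only if the barcodes of an arbitrary filtered simplicial complex with $m$ simplices can be computed in time $O(m^{2-\epsilon'})$. More precisely, the two problems admit the same running time exponents $\alpha\geq 1.98$. In the same sense, computing the first Betti number of a single Rips complex in $\R^3$ is equivalent to computing the rank of a sparse matrix. For one direction, we realize any persistence module with a presentation of size $m$ and coefficients $\pm1$ in the degree-one Rips homology of $O(m)$ points of $\Z^3$. For the other, we compute a presentation of size $O(n\log n)$ that determines the degree-one barcode exactly, in time $O(n^{1.98}\log^2 n)$, and hence without examining all pairs of points.
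\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $X\subseteq\R^3$ be a set of $n$ points. The degree-zero barcode of the Vietoris--Rips filtration of $X$ is read off from a Euclidean minimum spanning tree, which can be found in expected time $O((n\log n)^{4/3})$ \cite{AESW}. In degree one, the usual exact algorithms \cite{Bauer,KMRT} reduce a matrix indexed by the $\binom n2$ edges and by some of the triangles of the filtration, so their cost is at least quadratic.

There are good reasons to hope for something faster. The first Betti number of a Rips complex in fixed dimension is $O(n)$ \cite{Goff}. Moreover, the Betti numbers of a subcomplex of a triangulation of $\R^3$ can be computed in almost linear time, with no matrix reduction at all \cite{DE}. To our knowledge, it has not been known whether the geometry of $\R^3$ allows the exact degree-one Rips barcode to be computed in truly subquadratic time, that is, in time $O(n^{2-\epsilon})$ for some $\epsilon>0$.

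We show that this question is equivalent to the corresponding question for arbitrary filtered complexes. The geometric part of the computation can be done in truly subquadratic time, but the algebraic part is as hard as general persistence. In outline, our results are the following; exact statements are in Section~\ref{sec:main}.

\begin{enumerate}
\item Every persistence module with a presentation of size $m$ and coefficients $\pm 1$ is obtained by sampling the degree-one Rips homology of $O(m)$ points of $\Z^3$ at suitable scales (Theorem~\ref{thm:realize}). The coordinates have $O(\log m)$ bits, and the points can be computed in near-linear time.
\item Given $n$ points of $\{0,\dots,U\}^3$, we compute in time $O(n^{1.98}\log^2U)$ a presentation of size $O(n\log U)$ whose finite bars form the degree-one Rips barcode (Theorem~\ref{thm:present}). The main subroutine finds a bichromatic closest pair inside each of $n$ balls in total time $O(n^{1.975})$ (Theorem~\ref{thm:balls}).
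\item Consequently, for $\alpha\geq 1.98$ and coordinates of polynomial size, degree-one Rips barcodes in $\R^3$ can be computed in time $\Ot(n^\alpha)$ if and only if the barcodes of arbitrary filtered complexes with $m$ simplices can be computed in time $\Ot(m^\alpha)$ (Corollary~\ref{cor:barcode}).
\item The same equivalence holds between the first Betti number of one Rips complex in $\R^3$ and the rank of a matrix with $m$ non-zero entries, all equal to $\pm1$ (Corollary~\ref{cor:betti}).
\end{enumerate}
Here and below, $\Ot$ hides polylogarithmic factors. These statements are reductions, and we prove no unconditional superlinear lower bound on running time. Over $\F_2$, the best worst-case bound we know for sparse rank is the $\Ot(m^2)$ bound given by Wiedemann's randomized method \cite{Wiedemann}. By (4), a truly subquadratic algorithm for degree-one Rips barcodes in $\R^3$ would improve it.

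\subsection*{Motivation from Topological Data Analysis}
Computing the degree-one Rips barcode of a point cloud is a routine task in topological data analysis, and data from molecules, materials and scanned shapes lie in $\R^3$. Work on the scalability of this computation has taken two directions. One settles for an approximation, for which filtrations of linear size exist \cite{Sheehy}. The other keeps the barcode exact and discards redundant simplices \cite{KMRT}. Our results locate the limit of the second direction in $\R^3$. An exact description of near-linear size exists and can be found quickly, but what remains may be an arbitrary sparse matrix.

\subsection*{Related Work}
Edelsbrunner and Parsa \cite{EP} proved that computing the Betti numbers of a two-dimensional complex is equivalent to computing the rank of a sparse matrix, and that this remains so for complexes in $\R^4$. Kolbe and Mayr \cite{KM} recently extended the hardness statement to approximations of persistent homology, by embedding the Edelsbrunner--Parsa complex in Euclidean space. These are the closest predecessors of our hardness results. In view of \cite{DE}, embedding a hard complex is not an option in $\R^3$, and our construction uses no embedding. It also encodes the grades of generators and relations, which is what yields an equivalence with persistence and not only with rank.

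Adamaszek, Frick and Vakili \cite{AFV} realize the homotopy type of any complex that embeds in $\R^d$ by the Rips complex of a dense sample in $\R^d$. Chambers, de~Silva, Erickson and Ghrist \cite{CDEG} show that Rips complexes in the plane have free fundamental groups, whereas \emph{quasi-Rips} complexes, in which edges of nearly critical length may be chosen freely, can contain any finitely presented group as a free factor of the fundamental group. Their construction takes a three-colored complex, separates its triangles, and places one color at each corner of an equilateral triangle. We use the same idea of separated three-colored triangles. The difference is that we may not choose the edges, so the identifications between triangles must be produced by Euclidean distances.

On the algorithmic side, Koyama, M\'emoli, Robins and Turner \cite{KMRT} show that in fixed dimension, $O(n^2)$ triangles suffice for the degree-one barcode. Giunti and Wright \cite{GW} construct $\Theta(n)$ points in $\R^4$ on which the standard reduction algorithm takes time $\Theta(n^7)$ in degree one; that lower bound concerns one particular algorithm. Our presentation is organized by pairs and triples of small grid cells, in the spirit of Goff's bound on the first Betti number \cite{Goff}. Our use of closest pair computations to build spanning trees follows the pattern of \cite{AESW}.

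\subsection*{Organization}
Section~\ref{sec:prelim} fixes conventions and states the geometric tools that we cite. Section~\ref{sec:main} states the three theorems and derives the equivalences from them. Section~\ref{sec:realize} proves the realization theorem. Section~\ref{sec:present} constructs the small presentation, assuming the result on closest pairs in balls, which is proved in Section~\ref{sec:balls}. Section~\ref{sec:future} lists some remaining questions.

\section{Preliminaries}\label{sec:prelim}

Homology is taken over a fixed field $\F$, and $\N=\{0,1,\dots\}$. Running times count arithmetic operations and comparisons. None of our reductions depends on $\F$.

\subsection{Modules and Presentations}
A \emph{module} $M$ is a functor from $\N$ to finite-dimensional $\F$-vector spaces whose structure maps are eventually isomorphisms. It is a direct sum of interval modules, and the multiset of these intervals, or \emph{bars}, is its \emph{barcode} \cite{ZC}.

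\begin{definition}
A \emph{presentation} $\cP$ consists of finite sets of \emph{generators} and \emph{relations}, each element $x$ having a grade $\gr x\in\N$. A relation is a non-empty formal sum $\pm g_1\pm\dots\pm g_l$ of generators, not necessarily distinct, whose grades are at most that of the relation. The \emph{size} of $\cP$ is the number of generators plus the total number of terms in the relations. The module $M(\cP)$ is given at $t$ by the vector space on the generators of grade at most $t$, modulo the relations of grade at most $t$.
\end{definition}

\subsection{Filtered Complexes}
Let $K=(K_t)_{t\in\N}$ be a filtration of a finite simplicial complex. For $p\geq0$, define a module $Q^p(K)$ by
\[Q^p(K)_t=C_p(K_t)/\partial C_{p+1}(K_t).\]

\begin{lemma}\label{lem:coker}
The modules $Q^p(K)$ and $H_p(K)$ have the same finite bars, and
\[\dim H_p(K_t)=\dim Q^p(K)_t-\dim\partial C_p(K_t).\]
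\end{lemma}

\begin{proof}
There is an exact sequence $0\to H_p(K)\to Q^p(K)\to\partial C_p(K)\to0$. The structure maps of the last module are injective, so all of its bars are infinite. It is therefore projective, and the sequence splits.
\end{proof}

The next lemma is the standard translation between complexes and presentations.

\begin{lemma}\label{lem:translate}\mbox{}
\begin{itemize}
\item[(i)] From a presentation $\cP$ of size $m$, one can compute in time $O(m)$ a filtered simplicial complex $K$ with $O(m)$ simplices and $H_1(K)\cong M(\cP)$.
\item[(ii)] Computing the barcodes in all degrees of a filtered simplicial complex with $m$ simplices reduces, in time $\Ot(m)$, to computing the barcodes of $O(\log m)$ presentations of total size $O(m\log m)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), take a base vertex of grade $0$ and, for each generator, a cycle of three edges through it. A relation with $l$ terms describes a closed edge path $(v_i)$ of length $3l$. Attach a disk along this path using new vertices $w_i,c$ and the triangles $v_iv_{i+1}w_i$, $v_{i+1}w_iw_{i+1}$ and $w_iw_{i+1}c$. Each new simplex receives the grade of its generator or relation.

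For (ii), the complex has dimension $O(\log m)$, and its boundary matrices are presentations of the modules $Q^p(K)$. Their barcodes give the finite bars of each $H_p(K)$. Since $\dim\partial C_p(K_t)=\dim C_{p-1}(K_t)-\dim Q^{p-1}(K)_t$ for $p\geq1$, they also give the function $t\mapsto\dim H_p(K_t)$, and hence the infinite bars.
\end{proof}

So that all grades are integers, we index Rips filtrations by \emph{squared} distance. Write $d(x,y)=\|x-y\|^2$.

\begin{definition}
For finite $X\subseteq\Z^3$ and $t\in\N$, the \emph{Rips complex} $\Rips_t(X)$ consists of the subsets of $X$ in which all pairs satisfy $d(x,y)\leq t$. We write $Q(X)=Q^1(\Rips(X))$.
\end{definition}

For large $t$, the complex $\Rips_t(X)$ is a simplex. By Lemma~\ref{lem:coker}, the barcode of $H_1(\Rips(X))$ thus consists exactly of the finite bars of $Q(X)$.

\subsection{Geometric Searching}
We cite three results. In each, $\epsilon>0$ is an arbitrary constant.

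\begin{proposition}[{\cite{AM}}]\label{prop:nn}
Given $u$ query points and $v$ sites in $\R^3$, a nearest site for every query point can be found in total time
\[O\bigl(((uv)^{2/3}+u+v)(u+v)^\epsilon\bigr).\]
\end{proposition}

This is the nearest neighbor structure of \cite{AM}, which for any $s\in[v,v^2]$ has preprocessing time $O(s^{1+\epsilon})$ and query time $O(v^{1+\epsilon}/\sqrt s)$, with $s$ chosen as close to $(uv)^{2/3}$ as this range permits.

\begin{proposition}[Cuttings {\cite{Chazelle}}]\label{prop:cutting}
There is a constant $\kappa$ such that, for any $m$ hyperplanes in $\R^4$ and any $\rho\geq1$, one can cover $\R^4$ by at most $\kappa\rho^4$ closed, possibly unbounded, full-dimensional simplices, the interior of each meeting at most $m/\rho$ of the hyperplanes. For fixed $\rho$, this takes time $O(m)$.
\end{proposition}

\begin{proposition}[Simplicial partitions {\cite{Matousek}}]\label{prop:partition}
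Given $m$ points in $\R^4$ and $1\leq k\leq m/2$, one can partition the points in time $O(m^{1+\epsilon})$ into $O(k)$ groups of size $O(m/k)$, and enclose each group in a simplex, so that every hyperplane crosses $O(k^{3/4})$ of the simplices.
\end{proposition}

Here a hyperplane \emph{crosses} a simplex if it meets the simplex without containing it.

\section{Main Definitions and Results}\label{sec:main}

\subsection{Realizing Presentations in Three Dimensions}
Our first theorem says that the degree-one Rips homology of a set in $\R^3$ can be as complicated as the number of points allows.

\begin{theorem}\label{thm:realize}
Let $\cP$ be a presentation of size $m$ with grades in $\{0,\dots,m\}$. In time $\Ot(m)$, one can compute a set $X\subseteq\Z^3$ of $\Theta(m)$ points with coordinates $O(m^{15})$, and integers $t_0<\dots<t_m$, for which there are isomorphisms
\[H_1(\Rips_{t_k}(X))\cong M(\cP)_k,\qquad k=0,\dots,m,\]
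commuting with the structure maps.
\end{theorem}

The restriction on the grades loses nothing, because grades may be replaced by their positions in sorted order.

\subsection{Computing Small Presentations}
The filtration $\Rips(X)$ has $\binom n2$ edges, so a subquadratic reduction in the other direction cannot list them.

\begin{theorem}\label{thm:present}
Given a set $X$ of $n$ points in $\{0,\dots,U\}^3$, where $U\geq2$, one can compute a presentation of $Q(X)$ of size $O(n\log U)$ in time $O(n^{1.98}\log^2U)$.
\end{theorem}

The running time comes from the following range searching result. By a \emph{ball} we mean a set $\beta(a,t)=\{x\in\Z^3\mid d(a,x)\leq t\}$, with $a\in\Z^3$ and $t\in\N$.

\begin{theorem}\label{thm:balls}
Given sets $B,C\subseteq\Z^3$ of at most $n$ points each, and at most $n$ balls, one can compute in total time $O(n^{1.975})$ the value
\[\delta(\beta)=\min\{d(b,c)\mid b\in B\cap\beta,\ c\in C\cap\beta\}\]
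for each of the balls $\beta$, together with a minimizing pair when $\delta(\beta)<\infty$.
\end{theorem}

\subsection{Equivalence with General Persistence}
Fix a constant $c\geq15$, and call a set of $n$ points of $\Z^3$ a \emph{grid set} if its coordinates are $O(n^c)$ in absolute value.

\begin{corollary}\label{cor:barcode}
For every $\alpha\geq1.98$, the following are equivalent:
\begin{itemize}
\item[(a)] the degree-one Rips barcode of a grid set of $n$ points can be computed in time $\Ot(n^\alpha)$;
\item[(b)] the barcodes in all degrees of a filtered simplicial complex with $m$ simplices can be computed in time $\Ot(m^\alpha)$.
\end{itemize}
The implication from \textup{(a)} to \textup{(b)} holds for every $\alpha\geq1$.
\end{corollary}

\begin{proof}
Assume (a). By Lemma~\ref{lem:translate}\,(ii), it suffices to compute the barcode of a presentation $\cP$ of size $m$, whose grades we may take in $\{0,\dots,m\}$. Apply Theorem~\ref{thm:realize} and compute the degree-one Rips barcode of $X$. Replace each bar $I$ by $\{k\mid t_k\in I\}$, and discard the empty sets. This gives the barcode of the restriction of $M(\cP)$ to $\{0,\dots,m\}$, in which the bars containing $m$ correspond to the infinite bars of $M(\cP)$.

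Assume (b). After a translation, Theorem~\ref{thm:present} and Lemma~\ref{lem:translate}\,(i) turn a grid set $X$ into a filtered complex with $O(n\log n)$ simplices whose first homology is $Q(X)$. Compute its barcode and keep the finite bars.
\end{proof}

\begin{corollary}\label{cor:betti}
For every $\alpha\geq1.98$, the following are equivalent:
\begin{itemize}
\item[(a)] given a grid set $X$ of $n$ points and $t\in\N$, one can compute $\dim H_1(\Rips_t(X))$ in time $\Ot(n^\alpha)$;
\item[(b)] the rank over $\F$ of a matrix with $m$ non-zero entries, all equal to $\pm1$, can be computed in time $\Ot(m^\alpha)$.
\end{itemize}
The implication from \textup{(a)} to \textup{(b)} holds for every $\alpha\geq1$.
\end{corollary}

We prove Corollary~\ref{cor:betti} at the end of Section~\ref{sec:present}.

\begin{remark}
Both corollaries hold equally for bounded-error randomized algorithms. Each reduction makes $O(\log m)$ calls, and each call has a unique correct answer, so the error probability can be reduced by majority vote.
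\end{remark}

\section{Proof of the Realization Theorem}\label{sec:realize}

The point set is shaped like a slightly opened book. Each relation occupies one page, which carries a planar configuration of fifteen points whose Rips complex is a disk. Three of the fifteen points lie on the spine, and two pages share such a point when their relations share a generator. The pages are very close together, but the interior edges of each disk are so near the critical length that they do not reach from one page to another.

Throughout this section, \emph{length} and \emph{distance} have their usual, unsquared meaning.

\subsection{Tripartite Presentations}
Call a presentation $\cT$ \emph{tripartite} if its generators are partitioned into classes $E_1,E_2,E_3$ so that
\begin{itemize}
\item each relation has the form $g_1+g_2+g_3$ with $g_j\in E_j$,
\item each generator occurs in some relation, and
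\item one relation $z_1+z_2+z_3$ of grade $0$ is distinguished.
\end{itemize}
Let $T_k$ be the following cell complex. It has vertices $v_1,v_2,v_3$. For each $g\in E_j$ of grade at most $k$, it has an edge from $v_j$ to $v_{j+1}$, with indices taken modulo $3$. For each relation $g_1+g_2+g_3$ of grade at most $k$, it has a triangle attached along $g_1g_2g_3$. The distinguished triangle is a contractible subcomplex containing all vertices. Taking homology relative to it gives isomorphisms, natural in $k$,
\begin{equation}\label{eq:tripartite}
H_1(T_k)\cong M(\cT)_k/\langle z_1,z_2,z_3\rangle .
\end{equation}

\begin{lemma}\label{lem:tripartite}
From a presentation $\cP$ of size $m$ with grades in $\{0,\dots,m\}$, one can compute in time $O(m)$ a tripartite presentation of size $\Theta(m)$, with grades in the same range, such that $H_1(T_k)\cong M(\cP)_k$ naturally in $k$.
\end{lemma}

\begin{proof}
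Suppose $u_1+\dots+u_l$ is a relation with $l>3$, where the $u_i$ are signed generators. Introduce a generator $h$ and replace the relation by $u_1+u_2-h$ and $h+u_3+\dots+u_l$, giving all three the grade of the old relation. This does not change the module. By repeating it, we may assume that each relation has at most three terms.

Start the tripartite presentation with $z_1,z_2,z_3$ and their relation. For each generator $g$, add generators $g^1,\dots,g^6$, with $g^j,g^{j+3}\in E_j$. For $1\leq i\leq5$, add the relation $g^i+g^{i+1}+z$, where $z$ is the distinguished generator in the class containing neither $g^i$ nor $g^{i+1}$. All of these get the grade of $g$. Modulo $z_1,z_2,z_3$, the effect is to create one free generator $g=g^1$, with $g^i=(-1)^{i-1}g$. Each class contains a representative of $g$ and one of $-g$. Hence each relation with at most three terms can be written with its $j$th term in $E_j$, using $z_j$ when there is no $j$th term. Add these relations with their original grades, and apply \eqref{eq:tripartite}.
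\end{proof}

\subsection{The Planar Configuration}
Define $y_1,\dots,y_{15}\in\R^2$ by the following table of the points $25y_i$; see Figure~\ref{fig:page}.
\[
\begin{array}{r|l@{\qquad}r|l@{\qquad}r|l}
1&(-15,0)&6&(43,25)&11&(36,49)\\
2&(0,5)&7&(43,0)&12&(22,49)\\
3&(15,0)&8&(58,5)&13&(\tfrac52,\,25+\tfrac{25}2\sqrt3)\\[2pt]
4&(15,25)&9&(68,25)&14&(\tfrac{15}2-10\sqrt3,\,15+\tfrac{15}2\sqrt3)\\[2pt]
5&(29,25)&10&(58,45)&15&(-15,25)
\end{array}
\]
Let $D$ be the triangulated disk with boundary cycle $1,2,\dots,15$ and the twelve \emph{diagonals}
\begin{gather*}
\{2,4\},\ \{2,14\},\ \{2,15\},\ \{4,12\},\ \{4,13\},\ \{4,14\},\\
\{5,11\},\ \{5,12\},\ \{6,8\},\ \{6,9\},\ \{6,10\},\ \{6,11\}.
\end{gather*}
As $D$ is a triangulated polygon without interior vertices, every clique of its graph is a simplex. Its boundary consists of three \emph{arcs}
\[A_1=\{1,2,3\},\qquad A_2=\{4,5,6\},\qquad A_3=\{7,\dots,15\}\]
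and three further edges $\{3,4\}$, $\{6,7\}$, $\{15,1\}$, which we call \emph{gates} $1$, $2$, $3$. Gate $j$ joins $A_j$ to $A_{j+1}$. Each gate is a vertical segment of length $1$. Its lower endpoint, the \emph{foot}, is on the horizontal axis, and we call the other endpoint its \emph{top}. Every diagonal joins two different arcs, and no diagonal ends at a foot.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.105]
\coordinate (p1) at (-15,0); \coordinate (p2) at (0,5); \coordinate (p3) at (15,0);
\coordinate (p4) at (15,25); \coordinate (p5) at (29,25); \coordinate (p6) at (43,25);
\coordinate (p7) at (43,0); \coordinate (p8) at (58,5); \coordinate (p9) at (68,25);
\coordinate (p10) at (58,45); \coordinate (p11) at (36,49); \coordinate (p12) at (22,49);
\coordinate (p13) at (2.5,46.65); \coordinate (p14) at (-9.82,27.99); \coordinate (p15) at (-15,25);
\fill[gray!15] (p1)--(p2)--(p3)--(p4)--(p5)--(p6)--(p7)--(p8)--(p9)--(p10)--(p11)--(p12)--(p13)--(p14)--(p15)--cycle;
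\draw[gray] (-25,0)--(76,0);
\draw[line width=1.6pt] (p1)--(p2)--(p3) (p4)--(p5)--(p6) (p7)--(p8)--(p9)--(p10)--(p11)--(p12)--(p13)--(p14)--(p15);
\draw[dashed,thick] (p3)--(p4) (p6)--(p7) (p15)--(p1);
\foreach \a/\b in {2/4,2/14,2/15,4/12,4/13,4/14,5/11,5/12,6/8,6/9,6/10,6/11} \draw (p\a)--(p\b);
\foreach \a/\pos in {1/below,2/below,3/below,4/below right,5/below,6/below left,7/below,8/right,9/right,10/above right,11/above,12/above,13/above,14/above left,15/left}
 {\fill (p\a) circle (0.8); \node[\pos,font=\small] at (p\a) {$\a$};}
\end{tikzpicture}
\caption{The disk $D$. The arcs are bold and the gates are dashed. All gates and diagonals have length $1$.}
\label{fig:page}
\end{figure}

\begin{lemma}\label{lem:planar}
The distance $\|y_i-y_{i'}\|$ is less than $1$ if $i,i'$ are consecutive in an arc, equal to $1$ if $\{i,i'\}$ is a gate or a diagonal, and greater than $1$ for all other pairs $i\neq i'$.
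\end{lemma}

\begin{proof}
We list squared distances between the points $25y_i$, which are to be compared with $625$. Gates and diagonals give $625$. Along $A_1$ we get $250,250$, and along $A_2$ we get $196,196$. Along $A_3$ we get $250$, $500$, $500$, $500$, $196$, about $386$, $500$, and about $36$. Among the remaining pairs, $\{13,15\}$ gives $775$; $\{3,7\}$ and $\{4,6\}$ give $784$; $\{1,14\}$ gives about $810$; $\{3,5\}$ and $\{5,7\}$ give $821$; $\{1,3\}$ and $\{4,15\}$ give $900$; and all others give more than $1000$.
\end{proof}

We shall move the three gates independently, while keeping exact control of the diagonals.

\begin{lemma}\label{lem:flex}
Let $\eta>0$ be sufficiently small. Suppose the three tops are moved by at most $\eta$, and let $|\ell-1|\leq\eta$. Then the nine points that are neither feet nor tops can be moved by $O(\eta)$ so that every diagonal has length $\ell$.
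\end{lemma}

\begin{proof}
Leave point $5$ where it is. In the following order, place
\[2\text{ using }4,15;\qquad 14\text{ using }2,4;\qquad 12\text{ using }4,5;\qquad 11\text{ using }5,6.\]
In each case the new point is an intersection point of the circles of radius $\ell$ about the two points used. The three points involved are not collinear in the original configuration, so the circles meet transversally, and the nearby intersection point depends smoothly on the centers and on $\ell$. Finally, place $13$ at distance $\ell$ from $4$, and $8,9,10$ at distance $\ell$ from $6$, in their original directions. This accounts for all twelve diagonals.
\end{proof}

\subsection{Assembling the Pages}
Let $\cT$ be given by Lemma~\ref{lem:tripartite}. Choose an even integer $N=O(m)$ that is at least $m$, at least the size of $\cT$, and larger than a suitable absolute constant. Number the generators, and separately the relations, by distinct integers $\iota(\cdot)\in\{1,\dots,N\}$. For $0\leq k\leq m$, put
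\[\ell_k=1+kN^{-14},\qquad s_k=\ell_k+\tfrac12N^{-14}.\]
Thus $s_k\leq1+2N^{-13}$. For $g\in E_j$, let $\xi_g$ be the first coordinate of gate $j$ plus $\iota(g)N^{-6}$.

For each relation $f=g_1+g_2+g_3$, modify the planar configuration as follows. Put the foot of gate $j$ at $(\xi_{g_j},0)$ and its top at $(\xi_{g_j},\ell_{\gr g_j})$. Place the other nine points by Lemma~\ref{lem:flex}, with $\ell=\ell_{\gr f}$. Every point has moved by $O(N^{-5})$. Now send the configuration into $\R^3$ by the isometry
\[(u,v)\longmapsto(u,\ v\cos\theta_f,\ v\sin\theta_f),\qquad \theta_f=\iota(f)N^{-2}.\]
We call the image \emph{page $f$}, and we say that the image of the $i$th point has \emph{type} $i$. The foot belonging to a generator $g$ is $x_g=(\xi_g,0,0)$ in every page whose relation contains $g$.

Let $X'$ be the union of the pages. For $0\leq k\leq m$, let $\Delta_k$ be the complex of all subsets of $X'$ of diameter at most $s_k$.

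\begin{lemma}\label{lem:edges}
Two distinct points of $X'$, of types $i$ and $i'$, are adjacent in $\Delta_k$ exactly in the following cases:
\begin{itemize}
\item[(i)] $i$ and $i'$ are equal or consecutive in an arc;
\item[(ii)] $\{i,i'\}$ is a diagonal, and both points lie in one page $f$ with $\gr f\leq k$;
\item[(iii)] $\{i,i'\}$ is a gate, the foot is $x_g$ with $\gr g\leq k$, and the top lies in a page whose relation contains $g$.
\end{itemize}
Moreover, every distance in $X'$ differs from every $s_k$ by at least $\frac12N^{-14}$.
\end{lemma}

\begin{proof}
Each point of type $i$ is within $O(1/N)$ of $(y_i,0)$. So if $\{i,i'\}$ is neither a diagonal nor a gate, Lemma~\ref{lem:planar} shows that the distance is bounded away from $1$, on the asserted side.

Let $\{i,i'\}$ be a diagonal, and let the points lie in pages $f,f'$, with planar coordinates $(u,v)$ and $(u',v')$. If $f=f'$, their distance is $\ell_{\gr f}$. Otherwise, their squared distance is
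\[(u-u')^2+(v-v')^2+2vv'\bigl(1-\cos(\theta_f-\theta_{f'})\bigr).\]
The first two terms sum to at least $1-O(N^{-5})$. Also $v,v'\geq\frac16$, because neither point is a foot, and $N^{-2}\leq|\theta_f-\theta_{f'}|\leq N^{-1}$. The squared distance is therefore at least $1+N^{-4}/40$.

Let $\{i,i'\}$ be gate $j$. Let the foot be $x_g$, and let the top lie in a page whose relation has $j$th term $g'$. Since $x_g$ is on the axis of rotation, the squared distance is $(\xi_g-\xi_{g'})^2+\ell_{\gr g'}^2$. This equals $\ell_{\gr g}^2$ if $g=g'$, and is at least $1+N^{-12}$ otherwise.

In the last two cases, every distance is thus either one of the numbers $\ell_0,\dots,\ell_m$, as specified, or greater than $1+N^{-12}/3$. Both assertions follow.
\end{proof}

\begin{lemma}\label{lem:book}
There are isomorphisms $H_1(\Delta_k)\cong H_1(T_k)$, natural in $k$.
\end{lemma}

\begin{proof}
We first describe $\Delta_k$ as a union of three kinds of subcomplexes.
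\begin{itemize}
\item $W_j$ is the full subcomplex on the points with type in $A_j$. It does not depend on $k$. Its maximal simplices, one for each two consecutive types, form a sequence in which neighbors meet in a non-empty face and all other pairs are disjoint. Hence $W_j$ is contractible.
\item For a generator $g$ with $\gr g\leq k$, the simplex $\sigma_g$ is spanned by $x_g$ and the tops adjacent to it by Lemma~\ref{lem:edges}\,(iii). There is at least one such top, as $g$ occurs in a relation.
\item For a relation $f$ with $\gr f\leq k$, the complex $D_f$ is the full subcomplex on page $f$. By Lemma~\ref{lem:edges}, it is a copy of $D$.
\end{itemize}
To see that these cover $\Delta_k$, let $\tau$ be a simplex not contained in any $W_j$.

Suppose $\tau$ contains an edge of kind (ii), in page $f$. The endpoints of this edge belong to different arcs. Any other vertex of $\tau$ therefore belongs to a different arc than one of the endpoints, and is joined to that endpoint by an edge of kind (ii) or (iii). The endpoint is not a foot, so in both cases the vertex lies in page $f$. Thus $\tau\in D_f$.

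Otherwise, all edges of $\tau$ between different arcs are of kind (iii). Fix one of them, with foot $x_g$. Any other vertex of $\tau$ is joined by an edge of kind (iii) to this foot or to this top. A top has only one such edge, so the vertex is joined to $x_g$. Thus $\tau\subseteq\sigma_g$.

Let $\Gamma_k$ be the union of the $W_j$ and the $\sigma_g$. Every simplex of $D_f$ outside its boundary circle contains a diagonal, and so lies neither in $\Gamma_k$ nor in another page. Hence $\Delta_k$ is obtained from $\Gamma_k$ by attaching the disks $D_f$ along their boundaries.

Define $\varphi\colon\Delta_k\to T_k$ as follows. Send $W_j$ to $v_j$. Send $\sigma_g$ onto the edge $g$, using the barycentric coordinate of $x_g$ as the parameter. On the boundary of $D_f$, this collapses the three arcs and maps the three gates to the sides of the triangle $f$. Extend it over $D_f$ so that the interior is mapped homeomorphically to the interior of that triangle. None of these choices depends on $k$.

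Each $\sigma_g$ meets $W_1\cup W_2\cup W_3$ in the vertex $x_g$ and the opposite face, and it deformation retracts to the union of that face with one edge through $x_g$. Since the $W_j$ are contractible, $\varphi$ restricts to a homotopy equivalence from $\Gamma_k$ to the $1$-skeleton of $T_k$. It also matches the disks $D_f$ bijectively with the $2$-cells of $T_k$. By the five lemma, $\varphi$ is an isomorphism on homology.
\end{proof}

It remains to pass to integer coordinates.

\begin{recallA}
Let $\cP$ be a presentation of size $m$ with grades in $\{0,\dots,m\}$. In time $\Ot(m)$, one can compute a set $X\subseteq\Z^3$ of $\Theta(m)$ points with coordinates $O(m^{15})$, and integers $t_0<\dots<t_m$, for which there are isomorphisms $H_1(\Rips_{t_k}(X))\cong M(\cP)_k$ commuting with the structure maps.
\end{recallA}

\begin{proof}
Multiply $X'$ by $N^{15}$, and replace each coordinate by an integer within distance $1$ of it. Call the result $X$, and put $t_k=(N^{15}s_k)^2$, which is an integer because $N$ is even. Distinct points of $X'$ are at distance at least $N^{-6}$, so they remain distinct. Rounding changes each distance by at most $2\sqrt3$. Before rounding, each distance differed from each $\sqrt{t_k}$ by at least $N/2$, by Lemma~\ref{lem:edges}. Therefore $\Rips_{t_k}(X)$ is identified with $\Delta_k$ for all $k$, and Lemmas~\ref{lem:tripartite} and~\ref{lem:book} give the isomorphisms.

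There are twelve points for each relation of $\cT$ and one for each generator. Each point is defined by a bounded number of arithmetic operations, transversal circle intersections, sines and cosines. It can thus be computed to the required $O(\log m)$ bits in polylogarithmic time.
\end{proof}

\section{Computing Small Presentations}\label{sec:present}

Let $X\subseteq\{0,\dots,U\}^3$ have $n$ points, and write $Q=Q(X)$. The space $Q_t$ is generated by symbols $[x,y]$, for $x,y\in X$ with $d(x,y)\leq t$. They are subject to $[x,x]=0$, to $[x,y]=-[y,x]$, and to $[x,y]+[y,z]+[z,x]=0$ for each triangle of $\Rips_t(X)$. We present $Q$ on each of $O(\log U)$ ranges of grades, prune the relations, and join the pieces.

\subsection{Presentations on One Range of Grades}
Let $I=\lceil\log_2(U+1)\rceil$. Put $\lambda_i=3(2^i-1)^2$ for $0\leq i\leq I$, and $\lambda_{I+1}=\infty$. Fix $i\in\{0,\dots,I\}$. Partition $X$ into non-empty \emph{cells} according to the index $\lfloor x/2^i\rfloor\in\Z^3$. Each cell is a simplex of $\Rips_{\lambda_i}(X)$. Two distinct cells are \emph{neighbors} if their indices differ by at most $4$ in each coordinate.

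Each cell has $O(1)$ neighbors. An edge of grade at most $\lambda_{i+1}$ lies in one cell or joins two neighbors: for $i<I$ its length is less than $\sqrt{12}\cdot2^i$, and for $i=I$ there is only one cell.

Choose a point $r_A$ in each cell $A$. For a point $a$ and sets $B,C$, let
\[d(a,B)=\min_{b\in B}d(a,b),\qquad w_C(a,b)=\min_{c\in C}\ \max\{d(a,b),d(a,c),d(b,c)\}.\]

\begin{definition}\label{def:Pi}
The presentation $\cP_i$ has the following generators:
\begin{itemize}
\item $e_a$, of grade $\lambda_i$, for each cell $A$ and $a\in A\setminus\{r_A\}$;
\item $x_{a,B}$, of grade $\max\{\lambda_i,d(a,B)\}$, for neighbors $A,B$ and $a\in A$.
\end{itemize}
It has the following relations, in which $a\in A$ and $b\in B$:
\begin{itemize}
\item[(R1)] $x_{a,B}+x_{b,A}$, of grade $\max\{\lambda_i,d(a,b)\}$, for neighbors $A,B$;
\item[(R2)] $x_{a,B}-x_{a,C}+x_{b,C}$, of grade $\max\{\lambda_i,w_C(a,b)\}$, for each ordered triple $(A,B,C)$ of pairwise neighbors.
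\end{itemize}
Generators and relations of grade greater than $\lambda_{i+1}$ are omitted.
\end{definition}

For $a\in A$ and $b\in B$ with $d(a,b)\leq t$ and $t\geq\lambda_i$, write
\[\langle a,b\rangle=[r_A,a]+[a,b]-[r_B,b]\in Q_t.\]
Define $\psi_i(e_a)=[r_A,a]$, and define $\psi_i(x_{a,B})=\langle a,b\rangle$ for a fixed nearest point $b\in B$ to $a$. In the other direction, set $e_{r_A}=0$ and, for $a\in A$ and $b\in B$, define
\[\chi_i[a,b]=\begin{cases}e_b-e_a&\text{if }A=B,\\ e_b-e_a+x_{a,B}&\text{if }A\neq B.\end{cases}\]

\begin{lemma}\label{lem:onescale}
For $\lambda_i\leq t\leq\lambda_{i+1}$, the formulas for $\psi_i$ and $\chi_i$ define mutually inverse isomorphisms between $M(\cP_i)_t$ and $Q_t$.
\end{lemma}

\begin{proof}
If $a\in A$ is adjacent in $\Rips_t(X)$ to $b,b'\in B$, then the simplices $\{a,b,b'\}$ and $\{r_B,b,b'\}$ give $\langle a,b\rangle=\langle a,b'\rangle$. So in $Q_t$ we have $\psi_i(x_{a,B})=\langle a,b\rangle$ for \emph{every} $b\in B$ adjacent to $a$. A relation (R1) of grade at most $t$ is therefore sent to $\langle a,b\rangle+\langle b,a\rangle=0$. For a relation (R2) of grade at most $t$, there is a triangle $\{a,b,c\}$ of $\Rips_t(X)$ with $c\in C$, and the relation is sent to
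\[\langle a,b\rangle-\langle a,c\rangle+\langle b,c\rangle=[a,b]-[a,c]+[b,c]=0.\]
Thus $\psi_i$ is well defined.

The formula for $\chi_i$ is antisymmetric by (R1). On the boundary of a triangle $\{a,b,c\}$, its terms $e_a,e_b,e_c$ cancel. If the triangle lies in one cell, nothing remains. If $a\in A$ and $b,c\in B\neq A$, then $x_{a,B}+x_{c,A}$ remains, which vanishes by (R1). If the vertices lie in three cells $A,B,C$, then $x_{a,B}+x_{b,C}+x_{c,A}$ remains, which vanishes by (R1) and (R2). Thus $\chi_i$ is well defined. Both composites fix the generators.
\end{proof}

\subsection{Pruning by Spanning Trees}
The presentation $\cP_i$ has $O(n)$ generators, but it may have quadratically many relations. Group the relations into \emph{families}, one for each pair $(A,B)$ in (R1) and each triple $(A,B,C)$ in (R2). A family is indexed by edges of the complete bipartite graph on $A$ and $B$. Give these edges the weights $d$ for (R1) and $w_C$ for (R2).

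\begin{lemma}\label{lem:prune}
In each family, keep only the relations indexed by the edges of a minimum spanning tree. The resulting presentation $\cP_i'$ has size $O(n)$, and $M(\cP_i')=M(\cP_i)$.
\end{lemma}

\begin{proof}
Within a family, the relation indexed by $(a,b)$ has the form $u_a+v_b$, where $u_a$ depends only on $a$ and $v_b$ only on $b$. The tree path from $a$ to $b$ has an odd number of edges, none heavier than $(a,b)$. The alternating sum of their relations is $u_a+v_b$. So each discarded relation follows from kept relations of no greater grade. A family retains fewer than $|A|+|B|$ relations, and each cell takes part in $O(1)$ families.
\end{proof}

Since $w_B(a,b)=d(a,b)$ for $b\in B$, the next lemma covers both kinds of families.

\begin{lemma}\label{lem:mst}
Let $A,B,C\subseteq\{0,\dots,U\}^3$ be non-empty sets of at most $n$ points each, with $A\cap B=\emptyset$. A minimum spanning tree of the complete bipartite graph on $A$ and $B$, with weights $w_C$, can be computed in time $O(n^{1.98}\log U)$.
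\end{lemma}

\begin{proof}
First let $A'\subseteq A$ and $\emptyset\ne B'\subseteq B$, and consider the task of finding, for every $a\in A'$, a point $b\in B'$ minimizing $w_C(a,b)$. With $\delta$ defined by $B'$ and $C$ as in Theorem~\ref{thm:balls}, we have
\[\min_{b\in B'}w_C(a,b)\leq t\quad\Longleftrightarrow\quad\delta(\beta(a,t))\leq t.\]
Run a binary search over $t\in\{0,\dots,3U^2\}$ for all $a\in A'$ simultaneously. This solves the task with $O(\log U)$ applications of Theorem~\ref{thm:balls}, and the minimizing pairs supply the points $b$. As $w_C$ is symmetric, the same holds with the roles of $A$ and $B$ exchanged.

Now use Bor\r{u}vka's algorithm. In each round, label the components of the current forest by binary strings of length $O(\log n)$. For each position and each value of the bit in that position, solve the task above, in both directions, for the points of $A$ having that bit and the points of $B$ having the other. Two points lie in different components exactly when their labels differ somewhere. So this yields a lightest edge leaving each component.

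To handle ties, regard each chosen edge as directed away from the component that chose it. Each connected piece of the resulting graph on components has exactly one directed cycle. Discard one edge of that cycle, which leaves a rooted tree, and add the remaining edges from the root outwards. When an edge is added, it is a lightest edge across a cut that no forest edge crosses. Hence the forest stays inside a minimum spanning tree.

There are $O(\log n)$ rounds, so the total time is $O(n^{1.975}\log^2n\log U)$.
\end{proof}

\subsection{Joining the Ranges}

\begin{recallB}
Given a set $X$ of $n$ points in $\{0,\dots,U\}^3$, where $U\geq2$, one can compute a presentation of $Q(X)$ of size $O(n\log U)$ in time $O(n^{1.98}\log^2U)$.
\end{recallB}

\begin{proof}
Let $\cP$ be the disjoint union of $\cP_0',\dots,\cP_I'$, together with the relation
\begin{equation}\label{eq:join}
g-\chi_{i+1}\psi_i(g),\qquad\text{of grade }\lambda_{i+1},
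\end{equation}
for each $i<I$ and each generator $g$ of $\cP_i'$. Here $\psi_i(g)$ is a signed sum of at most three edges of grade at most $\lambda_{i+1}$, and $\chi_{i+1}$ is applied to each by its formula. So \eqref{eq:join} has at most ten terms, and $\cP$ has size $O(n\log U)$.

By Lemmas~\ref{lem:onescale} and~\ref{lem:prune}, the maps $\psi_i$ send each relation of $\cP$ to zero at its grade. They therefore define a morphism $\psi\colon M(\cP)\to Q$. Given $t\in\N$, choose $i$ with $\lambda_i\leq t<\lambda_{i+1}$; this is possible since $\lambda_0=0$. Every generator of grade at most $t$ belongs to some $\cP_j'$ with $j\leq i$, and the relations \eqref{eq:join} express it in the generators of $\cP_i'$. Thus the first map in
\[M(\cP_i')_t\longrightarrow M(\cP)_t\xrightarrow{\ \psi_t\ }Q_t\]
is surjective. The composite is an isomorphism, so $\psi_t$ is an isomorphism as well.

For each $i$, the cells and their neighbors are found by sorting. The nearest points defining $\psi_i$, and the grades of the generators, are found by Proposition~\ref{prop:nn}. The kept relations and their grades are found by Lemma~\ref{lem:mst}. Each point takes part in $O(1)$ of these computations, so their total cost is $O(n^{1.98}\log U)$. Summing over $i$ gives the bound.
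\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:betti}]
Assume (a). Given a matrix, delete its zero rows and columns, and read it as a presentation with all grades $0$. The rank is the number of generators minus the dimension of the module at $0$. By Theorem~\ref{thm:realize}, this dimension is $\dim H_1(\Rips_{t_0}(X))$ for a grid set $X$ of $O(m)$ points.

Assume (b). Choose $i$ with $\lambda_i\leq t<\lambda_{i+1}$, and compute $\cP_i'$. Its relations of grade at most $t$ form a matrix with $O(n)$ non-zero entries, all $\pm1$, whose rank gives $\dim Q_t$. Two cells $A,B$ are joined by an edge of $\Rips_t(X)$ exactly when some generator $x_{a,B}$ with $a\in A$ has grade at most $t$. So a graph search gives the number $h$ of components of $\Rips_t(X)$. By Lemma~\ref{lem:coker}, $\dim H_1(\Rips_t(X))=\dim Q_t-(n-h)$.
\end{proof}

\section{Closest Pairs in Many Balls}\label{sec:balls}

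\begin{recallC}
Given sets $B,C\subseteq\Z^3$ of at most $n$ points each, and at most $n$ balls, one can compute $\delta(\beta)$ for each of the balls $\beta$, with a minimizing pair when $\delta(\beta)<\infty$, in total time $O(n^{1.975})$.
\end{recallC}

The algorithm has two phases. The first groups together balls that contain nearly the same points, and handles their common points once. Carried to the end, this would take about quadratic time. We stop it early, and in the second phase we group the remaining points instead.

\begin{proof}
Regard $B$ and $C$ as two colors, with a point of $B\cap C$ counted once in each. A point $p$ lies in $\beta(a,t)$ exactly when
\begin{equation}\label{eq:lift}
\|p\|^2-2\,p\cdot a+\bigl(\|a\|^2-t-\tfrac12\bigr)<0,
\end{equation}
and the left side is never zero. It is affine in $(a,\|a\|^2-t-\frac12)\in\R^4$, and also in $(p,\|p\|^2)\in\R^4$. We may therefore treat balls as points of $\R^4$ and input points as hyperplanes, or the reverse. In neither view does one of the points lie on one of the hyperplanes.

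We solve a slightly more general problem. Each point $p$ has a weight $\omega(p)\in\N\cup\{\infty\}$, initially $\infty$, and we must compute
\[\val(\beta)=\min\bigl\{\delta(\beta),\ \min_{p\in\beta}\omega(p)\bigr\}.\]
Every finite value that arises will be $d(b,c)$ for a known pair $(b,c)$, which we store with the value. Throughout, $O^*$ hides a factor $n^\epsilon$, where $\epsilon>0$ can be made arbitrarily small.

\subsubsection*{First Phase}
Fix a large integer $\rho$. We build a tree of instances. An instance at depth $j$ has at most $q_j=\lceil n/\rho^{4j}\rceil$ balls and at most $m_j=2n/\rho^j$ points, and each ball belongs to exactly one instance at each depth.

Given an instance at depth $j$, view its points as hyperplanes and apply Proposition~\ref{prop:cutting}. (A hyperplane may occur twice, which affects only the constant $\kappa$.) Assign each ball to a simplex containing it, and split the balls assigned to each simplex into as few batches of size at most $q_{j+1}$ as possible. There are at most $(\kappa+1)\rho^4$ batches.

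Fix a batch. Call a point \emph{active} if its hyperplane meets the interior of the simplex. Each other point lies in all balls of the batch or in none of them. Call the former points \emph{common}, and discard the latter. Using Proposition~\ref{prop:nn}, do the following:
\begin{itemize}
\item compute $\gamma$, the minimum of the weights of the common points and of $d(b,c)$ over common points $b\in B$, $c\in C$;
\item for each active point $p$, replace $\omega(p)$ by the minimum of $\omega(p)$ and of $d(p,p')$ over the common points $p'$ of the other color.
\end{itemize}
The child instance consists of the batch and the active points with their new weights. A bichromatic pair in a ball of the batch has zero, one or two active points. Accordingly, it is accounted for by $\gamma$, by a new weight, or by a pair in the child. So $\val(\beta)$ is the minimum of $\gamma$ and the value of $\beta$ in the child.

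Stop at the first depth $J$ with $\rho^J\geq n^{0.21}$. For $\rho$ large enough in terms of $\epsilon$, there are $O^*(\rho^{4j})$ instances at depth $j$. Distributing the balls costs $O(n)$ per depth, and the remaining work is
\[\sum_{j\leq J}O^*\bigl(\rho^{4j}(n/\rho^j)^{4/3}\bigr)=O^*\bigl(n^{4/3+0.56}\bigr)=O(n^{1.9}).\]

\subsubsection*{Second Phase}
There are $O^*(n^{0.84})$ instances at depth $J$, each with at most $m=2n^{0.79}$ points. Let $k=\lceil n^{0.24}\rceil$. In each instance, now view the balls as hyperplanes, and apply Proposition~\ref{prop:partition} to each color separately. If a color has fewer than $2k$ points, use singleton groups, which none of these hyperplanes crosses. We obtain $O(k)$ groups of $O(m/k)$ points each.

For each point and each group of the other color, store the nearest point of the group. By Proposition~\ref{prop:nn}, this takes time
\[O^*\bigl(k\,((m\cdot m/k)^{2/3}+m)\bigr)=O^*\bigl(m^{4/3}k^{1/3}+mk\bigr)\]
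per instance. Within the same time, store the least weight in each group and the closest pair between any two groups of different colors.

To process a ball $\beta$, test its hyperplane against the simplices. A group whose simplex is not crossed lies entirely inside or entirely outside $\beta$; call it \emph{full} in the first case. Scan the $O(k^{3/4})$ crossed groups, and let $S$ be the set of their points lying in $\beta$. Then $|S|=O(mk^{-1/4})$, and $\val(\beta)$ is the minimum of four quantities:
\begin{itemize}
\item the least weight in $S$ or in a full group, found in time $O(|S|+k)$;
\item the least value of $d$ between full groups of different colors, found by table lookup in time $O(k^2)$;
\item the least value of $d$ between a point of $S$ and a full group of the other color, found by table lookup in time $O(|S|k)=O(mk^{3/4})$;
\item the least value of $d$ on a bichromatic pair in $S$, found by Proposition~\ref{prop:nn} in time $O^*(|S|^{4/3})=O^*(m^{4/3}k^{-1/3})$.
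\end{itemize}

\subsubsection*{Complexity}
The instances at depth $J$ contain at most $n$ balls in total. The second phase therefore takes time
\[O^*\Bigl(n^{0.84}\bigl(m^{4/3}k^{1/3}+mk\bigr)+n\bigl(k^2+mk^{3/4}+m^{4/3}k^{-1/3}\bigr)\Bigr).\]
The exponents of $n$ in these five terms are $148/75$, $1.87$, $1.48$, $1.97$ and $148/75$. Since $148/75<1.974$, taking $\epsilon$ small enough completes the proof.
\end{proof}

\section{Questions for Future Work}\label{sec:future}
The exponent $1.98$ is unlikely to be optimal. Lowering it would extend both equivalences to smaller $\alpha$, and it is natural to ask whether the bound of about $n^{4/3}$ known in degree zero can be reached. The presentation of Section~\ref{sec:present} exists in every fixed dimension, but our subquadratic algorithm for finding it relies on nearest neighbor bounds specific to $\R^3$. We would like to know whether it can be found in truly subquadratic time in $\R^4$, and whether the dependence on $\log U$ can be removed. Finally, the hard instances of Section~\ref{sec:realize} encode their information in scales that differ by an inverse polynomial amount. It remains to determine how the cost of a $(1+\epsilon)$-approximate barcode in $\R^3$ grows as $\epsilon$ decreases from a constant to this range.

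\end{document}
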